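\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\m}{\mf{m}}
\newcommand{\uu}{\mf{u}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\var}{var}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Covariants of small representations]{On the covariants of small representations in the exterior algebra of a simple Lie algebra}
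\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exterior algebra, covariants, small representation, Reeder's conjecture, Chevalley restriction.}
\subjclass[2020]{17B20, 17B56}

\begin{abstract}
We study the covariants of an arbitrary small representation in the exterior algebra of a simple complex Lie algebra. We prove that, after passing to the graded module of a natural filtration, they are isomorphic over the invariants to the Weyl group covariants of the zero weight space. We then find all the representations whose covariants are free, of the expected rank, over the algebra generated by the primitive invariants other than the top one.
\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a complex simple Lie algebra of rank $r$, with Cartan subalgebra $\h$ and Weyl group $W$. For an irreducible $\g$-module $V$ with zero weight space $V_0\neq0$, the space $M(V)=\Hom_\g(V,\bigwedge\g)$ is a module over $\Gamma=(\bigwedge\g)^\g=\bigwedge(P_1,\dots,P_r)$, where the $P_i$ are the primitive generators, ordered by degree. It is free of rank $2\dim V_0$ over $\bigwedge(P_1,\dots,P_{r-1})$ when $V$ is the adjoint module \cite{DPP}, and also when $V$ is the little adjoint module or, for $sl(n,\C)$, the module $S^n(\C^n)$ or its dual \cite{DMPP}. In \cite{DMPP} other examples are excluded in type $A$ and, by computer, in rank at most $5$.

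All these modules are \emph{small}: none of their weights is twice a root. Let $\cH$ be the coinvariant algebra of $W$ and set $B(V)=\Hom_W(V_0,\cH\otimes\bigwedge\h)$. Reeder \cite[Conjecture 7.1]{R} conjectured that $M(V)$ and $B(V)$ have the same Poincar\'e polynomial for small $V$. This follows from \cite{S1,KP} in type $A$. Di Trani \cite{DT1,DT2} proved it in the other classical types by solving the recurrences of Stembridge \cite{S2}, and checked the exceptional types by computer. Reiner and Shepler \cite[Conjecture 3.2]{RS} proposed that $M(V)$ and $B(V)$ are isomorphic as $\Gamma$-modules. De Concini and Papi \cite{DP} proved this for the adjoint and little adjoint modules, and observed that it fails for $S^3(\C^3)$.

The aim of this paper is to treat all small modules together. We prove the following facts.
\begin{enumerate}
\item For every small $V$, the module $M(V)$ has a natural filtration such that $\gr M(V)\cong B(V)$ as graded $\Gamma$-modules. Moreover, an explicit averaging map $B(V)\to M(V)$ is a graded bijection (Theorem \ref{main}).
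\item In every type, the examples of \cite{DPP,DMPP} are the only nontrivial irreducible modules for which $M(V)$ is free of rank $2\dim V_0$ over $\bigwedge(P_1,\dots,P_{r-1})$ (Theorem \ref{free}).
\end{enumerate}
Thus the statement of Reiner and Shepler becomes true for all small modules once $M(V)$ is replaced by $\gr M(V)$. We also obtain a proof of Reeder's conjecture which involves no computer and no formula for either side. It uses the list of small weights only for two elementary checks.

The key step is an extension to differential forms of Broer's restriction theorem \cite{Br}. For trivial coefficients it is a consequence of the strong Macdonald theorem of Fishel, Grojnowski and Teleman \cite{FGT}; see \cite{BFPRW} for this point of view, and \cite{C} for the failure of analogous statements with more variables. To pass to small coefficients we combine a depth argument with a cohomological version of Stembridge's minuscule recurrence.

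\section{Covariants of small modules}\label{two}
Let $G$ be the adjoint group of $\g$; all modules are $G$-modules. Let $m_1\le\dots\le m_r$ be the exponents, $h=m_r+1$ the Coxeter number, $N$ the number of positive roots and $\rho$ their half sum. We identify $\g$ with $\g^*$ by the Killing form. Write $J=S(\g^*)^G=S(\h^*)^W=\C[p_1,\dots,p_r]$ with $\deg p_i=m_i+1$, and let $\m=(p_1,\dots,p_r)$.

The highest weights of the nontrivial small irreducible modules are as follows (see \cite{AH}; the notation is Bourbaki's).
\begin{center}
\begin{tabular}{ll}
$A_{n-1}$ & $(\lambda_1,\dots,\lambda_n)$ of sum $0$, with $\lambda_1=1$ or $\lambda_n=-1$\\
$B_n$ & $(1^k,0,\dots,0)$\\
$C_n,\ D_n$ & $(1^{2k},0,\dots,0)$, $(2,1^{2k},0,\dots,0)$; in $D_n$, up to the sign of $\lambda_n$\\
$E_6$ & $\omega_2,\ \omega_1+\omega_6,\ \omega_4,\ \omega_1+\omega_3,\ \omega_5+\omega_6,\ 3\omega_1,\ 3\omega_6$\\
$E_7$ & $\omega_1,\ \omega_6,\ 2\omega_7,\ \omega_3,\ \omega_2+\omega_7$\\
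$E_8$ & $\omega_8,\ \omega_1,\ \omega_7,\ \omega_2$\\
$F_4,\ G_2$ & $\omega_4,\ \omega_1,\ \omega_3$ and $\omega_1,\ \omega_2$, respectively
\end{tabular}
\end{center}
By \cite[Corollary 4.2]{R}, an irreducible module $V$ is small if and only if
\begin{equation}\label{dim}
\dim M(V)=2^r\dim V_0 .
\end{equation}

We view $\Omega(\g)=S(\g^*)\otimes\bigwedge\g^*$ as the algebra of functions of an even variable $x\in\g$ and an odd variable $\xi\in\g$, and we let $\Omega^k(\g)$ be its part of degree $k$ in $\xi$. The substitution $x=\frac12[\xi,\xi]$ defines a surjective equivariant homomorphism $\pi:\Omega(\g)\to\bigwedge\g^*$. One has $\pi(p_i)=0$, and we may take $P_i=\pi(dp_i)$, of degree $2m_i+1$ (see \cite[Theorem 64]{K3}). Set
$$F_k=\pi\bigl(\Omega^0(\g)\oplus\dots\oplus\Omega^k(\g)\bigr),\qquad F_kM(V)=\Hom_G(V,F_k).$$
Since $P_iF_k\subset F_{k+1}$, each $P_i$ acts on $\gr M(V)$, raising $k$ by one.

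On the side of the Weyl group, set
$$Y_k(V)=\Hom_W(V_0,\Omega^k(\h)),\qquad B^k(V)=Y_k(V)/\m Y_k(V).$$
The $J$-module $Y_k(V)$ is free, and $B(V)=\bigoplus_kB^k(V)$. We give $x$ degree $2$ and $\xi$ degree $1$ in $B(V)$, and we let $P_i$ act on it as $dp_i$.

Represent an element $f\in B(V)$ by forms with $W$-harmonic coefficients, and extend it by zero on the nonzero weight spaces of $V$. Embed $\Omega(\h)$ in $\Omega(\g)$ using the orthogonal projection $\g\to\h$. We define $A(f)\in M(V)$ as the average of $\pi\circ f$ over a compact form of $G$ adapted to $\h$. Our main result is the following.

\begin{theorem}\label{main}
Let $V$ be a small irreducible module.
\begin{enumerate}
\item We have $F_rM(V)=M(V)$, and restriction to $\h$ induces an isomorphism of graded $\Gamma$-modules $\gr M(V)\cong B(V)$, under which $\gr_kM(V)$ corresponds to $B^k(V)$.
\item The map $A:B(V)\to M(V)$ is a degree preserving bijection.
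\end{enumerate}
\end{theorem}

As a consequence we recover Reeder's conjecture.

\begin{corollary}\label{reeder}
If $V$ is small and irreducible, the Poincar\'e polynomial of $M(V)$ is
\begin{equation}\label{molien}
P_V(q)=\prod_{i=1}^r(1-q^{2m_i+2})\cdot\frac1{|W|}\sum_{w\in W}\operatorname{tr}(w,V_0)\frac{\det(1+qw)}{\det(1-q^2w)}.
\end{equation}
\end{corollary}

Let $\cC=\bigoplus_k\cC^k$ be the quotient of $\Omega(\g)$ by the ideal generated by the coordinates of $[\xi,\xi]$ and $[x,\xi]$. This ideal restricts to zero on $\h$. Our main tool, to be proved in Section \ref{three}, is the next theorem. Its case $k=0$ is due to Broer \cite[Theorem 1]{Br}.

\begin{theorem}\label{res}
If $V$ is small, restriction $\Hom_G(V,\cC^k)\to Y_k(V)$ is an isomorphism for $0\le k\le r$. If $\g$ is not of type $E_8$, $F_4$ or $G_2$, then moreover $\Hom_G(V,\cC^k)=0$ for $k>r$.
\end{theorem}

We do not prove the last assertion in the three excluded types, and we shall not need it there.

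Given maps $f$ and $g$ from $V$ and $V^*$ to an algebra, set $\langle f,g\rangle=\sum_af(v_a)g(v^a)$, where $v_a,v^a$ are dual bases. By Solomon's theorem \cite{So}, $\Omega(\h)^W=J\otimes\bigwedge(dp_1,\dots,dp_r)$. The algebra $\cH\otimes\bigwedge\h$ satisfies Poincar\'e duality, and its top degree is spanned by the invariant $dp_1\cdots dp_r$. Hence the pairing
\begin{equation}\label{pair}
\langle\cdot,\cdot\rangle:B^k(V)\times B^{r-k}(V^*)\to B^r(\C)=\C\,dp_1\cdots dp_r
\end{equation}
is perfect.

\begin{proof}[Proof of Theorem \ref{main}]
(1) The map $\pi$ induces a surjective algebra homomorphism $\Omega(\g)\to\gr\bigwedge\g^*$. It kills the $p_i$. It kills $[x,\xi]$ by the Jacobi identity, and it kills $[\xi,\xi]\in\Omega^2(\g)$ because $\pi([\xi,\xi])=\pi(2x)$ lies in $F_0$. So Theorem \ref{res} gives degree preserving surjections
$$\sigma_k:B^k(V)\to\gr_kM(V),\qquad 0\le k\le r.$$
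They are compatible with $\langle\cdot,\cdot\rangle$, and for $k<r$ we have $\sigma_{k+1}(dp_i\,f)=P_i\,\sigma_k(f)$.

For $V=\C$ this shows that $F_{r-1}\Gamma$ is spanned by products of fewer than $r$ of the $P_i$. It does not contain $P_1\cdots P_r$, so $\sigma_r(dp_1\cdots dp_r)\ne0$. Now let $V$ be arbitrary and suppose $\sigma_k(f)=0$. Then $\sigma_r\langle f,g\rangle=0$ for all $g\in B^{r-k}(V^*)$, and $f=0$ because \eqref{pair} is perfect. Thus all the $\sigma_k$ are bijective, and $\dim F_rM(V)=\dim B(V)=2^r\dim V_0$. By \eqref{dim}, $F_rM(V)=M(V)$.

(2) Give $V$ and $\Omega(\g)$ the usual Hermitian products invariant under the compact form. Let $R:\Hom_G(V,\Omega^k(\g))\to Y_k(V)$ be restriction. Its adjoint $R^*$ is inclusion followed by averaging. Since $R$ is onto, $RR^*$ is positive definite on each homogeneous component of $Y_k(V)$.

The elements with harmonic coefficients form the orthogonal complement of $\m Y_k(V)$, and on them $A=\pi\circ R^*$. So $A$ maps $B^k(V)$ into $F_kM(V)$, and the induced map to $\gr_kM(V)\cong B^k(V)$ is the compression of $RR^*$ to the harmonic elements. This is again positive definite, hence bijective.
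\end{proof}

\begin{proof}[Proof of Corollary \ref{reeder}]
By Molien's formula, the right hand side of \eqref{molien} is the Poincar\'e polynomial of $B(V)$.
\end{proof}

\begin{remark}
The idea of comparing $M(V)$ and $B(V)$ through a natural map, for arbitrary $V$, comes from \cite[\S7]{DP}. For the map $A$ defined above, surjectivity does not extend to all modules. Indeed, in degree $k>r$ the values of $A(f)$ lie in the ideal generated by $[\xi,\xi]$, so they vanish on every abelian subalgebra of dimension $k$. Abelian subalgebras of dimension greater than $r$ exist unless $\g$ is of type $A_1$ or $A_2$.
\end{remark}

\section{The restriction theorem}\label{three}
The constructions which follow make sense for any reductive Lie algebra, and we shall apply them to Levi subalgebras too.

Let $\cK$ be the free supercommutative algebra on the coordinates of even variables $x_n\in\g$, $n\ge0$, and odd variables $\xi_n\in\g$, $n\ge1$. It has three gradings: the \emph{degree} counts the $\xi$'s, the \emph{$x$-degree} counts the $x$'s, and the \emph{weight} is the sum of the indices. Set $x(z)=\sum x_nz^n$ and $\xi(z)=\sum\xi_nz^n$. Define odd derivations by
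\begin{align*}
Dx(z)&=-[\xi(z),x(z)],& dx(z)&=\xi'(z),&\kappa x(z)&=0,\\
D\xi(z)&=-\tfrac12[\xi(z),\xi(z)],& d\xi(z)&=0,&\kappa\xi(z)&=zx(z).
\end{align*}
Then $(\cK,D)$ is the cochain complex of $z\g[z]$ with coefficients in the functions on $\g[[z]]$. Both $d$ and $\kappa$ anticommute with $D$, and
\begin{equation}\label{hom}
d\kappa+\kappa d=\text{weight}+x\text{-degree}.
\end{equation}
Write $p_i(x(z))=\sum_{n\geq0} p_{i,n}z^n$ and $\omega_{i,n}=dp_{i,n}$. These are invariant cocycles, of weights $n$ and $n+1$. Let $\cA$ be the algebra which they generate. We identify $p_{i,0}$ with $p_i$. We use the following two results.

\begin{theorem}[{\cite[Theorem B]{FGT}}]\label{fgt}
The supercommutative algebra $\cA$ is free on the $p_{i,n}$ and $\omega_{i,n}$, and the inclusion $\cA\to\cK^G$ is a quasi-isomorphism.
\end{theorem}

\begin{theorem}[\cite{EF}]\label{ef}
For each $k$, the $p_{i,n}$ with $n\le k$ form a regular sequence in $\C[x_0,\dots,x_k]$. The scheme which they define, the scheme of $k$-jets of the nilpotent cone, is reduced and irreducible.
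\end{theorem}

Let $\cR$ be obtained from $\cK$ by adjoining $G$-invariant variables $b_{i,n}$ of degree $-1$ and $u_{i,n}$ of degree $0$, for $n\ge1$, with
$$Db_{i,n}=p_{i,n},\qquad Du_{i,n}=\omega_{i,n}.$$
They have the weights and $x$-degrees of their differentials. Put $db_{i,n}=-u_{i,n}$, $\kappa u_{i,n}=-(n+m_i+1)b_{i,n}$ and $du_{i,n}=\kappa b_{i,n}=0$. Then $d$ and $\kappa$ still anticommute with $D$ and satisfy \eqref{hom}. Let $\cA_0=J\otimes\bigwedge(\omega_{1,0},\dots,\omega_{r,0})$ be the quotient of $\cA$ by the elements whose weight exceeds their degree. Since $\cA[b,u]$ is a free resolution of $\cA_0$, the complex $\cR$ represents $\cK\otimes^{\mathbb L}_{\cA}\cA_0$.

Let $\cR_k$ be the part of weight $k$, and set $X_k(V)=\Hom_G(V,\cR_k)$. By \cite{K2}, this is a bounded complex of finitely generated graded free $J$-modules. It lies in degrees $\le k$. With $x=x_0$ and $\xi=\xi_1$, the part of degree $k$ of $\cR_k$ is $\Omega^k(\g)$. Since $Dx_1=-[\xi,x]$ and $D\xi_2=-\frac12[\xi,\xi]$, we get
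$$H^k(X_k(V))=\Hom_G(V,\cC^k).$$
Place $Y_k(V)$ in degree $k$. Restricting $x_0,\xi_1$ to $\h$ and killing all other variables, we obtain a map of complexes $\epsilon:X_k(V)\to Y_k(V)$, which commutes with $d$ and $\kappa$. Let $\cE_k=\cE_k(V)$ be its cone, shifted so that there is an exact sequence
$$\cdots\to H^j(\cE_k)\to H^j(X_k)\to H^j(Y_k)\to H^{j+1}(\cE_k)\to\cdots.$$
Thus $H^j(\cE_k)=0$ for $j>k+1$, and $H^{k+1}(\cE_k)$ is the cokernel of restriction. As $Y_{r+1}=0$, formula \eqref{hom} gives $Y_r=dY_{r-1}$. Hence
\begin{equation}\label{top}
H^r(\cE_{r-1})=0\ \Longrightarrow\ H^{r+1}(\cE_r)=0 .
\end{equation}

We call a nonzero $\varpi\in\h$, not necessarily dominant, \emph{minuscule} if all roots take values in $\{0,\pm1\}$ on it. Such elements exist except in types $E_8$, $F_4$, $G_2$. Theorem \ref{res} is contained in the following statement.

\begin{proposition}\label{acyc}
Let $\g$ be simple and let $V$ be small and irreducible. Then $\cE_k(V)$ is acyclic for $k\le r$. If $\g$ has a minuscule element, $\cE_k(V)$ is acyclic for all $k$.
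\end{proposition}

The complex $\cE_0$ is acyclic by Broer's theorem. For $V=\C$ all the $\cE_k$ are acyclic, by Theorem \ref{fgt} and Solomon's theorem. We argue by induction on $r$, and assume from now on that the proposition holds in lower rank.

\begin{lemma}\label{loc}
The cohomology of each $\cE_k(V)$ is finite dimensional.
\end{lemma}

\begin{proof}
It suffices to show that $\cE_k(V)$ becomes acyclic after completion at the image in $\operatorname{Spec}J$ of any nonzero $a\in\h$. Let $L$ be the centralizer of $a$, a proper Levi subgroup, with Lie algebra $\mf l$. We mark the objects attached to $L$ with a subscript. The map $J\to J_L$ is \'etale at $a$, so the two rings have the same completion $\widehat J$ there.

The simple factors of $\mf l$ have rank less than $r$, and none is of type $E_8$, $F_4$ or $G_2$. The part of $V$ fixed by the centre of $L$ is a sum of tensor products of small modules for these factors. By induction and the K\"unneth formula, the map $\epsilon$ for $L$ is a quasi-isomorphism in all weights. (For an abelian Lie algebra this is clear, since $\cK=\cA$.) Also, the modules $Y_k(V)$ for $G$ and for $L$ have the same completion.

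Let $\cK'$ be the quotient of $\cK$ defined by the condition $x_0\in\mf l$. By Luna's slice theorem \cite{L}, the map $\Hom_G(V,\cK)\to\Hom_L(V,\cK')$ is an isomorphism after completion. Filter $\cK'$ and $\cK_L$ by the number of factors of positive weight; this filtration is finite in each weight. The associated graded differential sends $x_n$ to $-[\xi_n,x_0]$ for $n\ge1$ and kills the other generators. The determinant of $\operatorname{ad}x_0$ on $\mf l^\perp$ is a unit of $\widehat J$. So the $\mf l^\perp$-components of the $x_n,\xi_n$, $n\ge1$, generate a Koszul complex without cohomology in positive weight. It follows that $\Hom_G(V,\cK)\to\Hom_L(V,\cK_L)$ is a quasi-isomorphism after completion.

Finally, restriction maps $\cA$ to $\cA_L$, preserving weight and degree. It is an isomorphism after completion, by the chain rule, because $J\to J_L$ is \'etale at $a$. Taking the derived tensor product with $\cA_0$, we see that the completions of $X_k(V)$ for $G$ and for $L$ have the same cohomology. In degree $k$ this identification is given by restriction, so it is compatible with $\epsilon$.
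\end{proof}

Denote reduction modulo $\m$ of a complex of $J$-modules by a bar. If $H^j(\cE_k)$ is the lowest nonzero cohomology group of $\cE_k$, then Lemma \ref{loc} gives
\begin{equation}\label{tor}
H^{j-r}(\overline\cE_k)=\Tor^J_r(H^j(\cE_k),\C)\neq0.
\end{equation}
Here $\Tor_r$ is the socle of $H^j(\cE_k)$, with the $x$-degree raised by $\sum(m_i+1)=N+r$.

Let $\widetilde\cK$ be the quotient of $\cK$ by all the $p_{i,n}$, $n\ge0$. By Theorem \ref{ef}, $\overline X_k(V)$ is quasi-isomorphic to the part of weight $k$ of $\Hom_G(V,\widetilde\cK[u])$, which lies in degrees $\geq0$. For $k\ge1$ and $j\le0$ we have $H^j(\overline\cE_k)=H^j(\overline X_k)$. Therefore \eqref{tor} shows that, for $k\ge1$,
\begin{equation}\label{depth}
H^j(\cE_k)=0\ \text{ for } j<r,\qquad H^0(\overline X_k)=0\ \Longrightarrow\ H^r(\cE_k)=0.
\end{equation}

\begin{lemma}\label{gain}
$H^0(\overline X_k(V))=0$ for all $k\geq1$.
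\end{lemma}

\begin{proof}
First consider a cocycle $f\in\Hom_G(V,\widetilde\cK)$ of degree $0$ and weight $k\ge1$. It is a function on the $k$-jets of the nilpotent cone, invariant under $z\g[z]$. The group generated by $z\g[z]$ is transitive on the jets above a given regular nilpotent $x_0$. These jets are dense by Theorem \ref{ef}, so $f$ depends only on $x_0$, and hence $f=0$.

No variable $u_{i,n}$ has weight $1$, so the case $k=1$ is proved. By \eqref{depth},
\begin{equation}\label{one}
\cE_1(V)\text{ is acyclic for every small $V$, if }r\ge2.
\end{equation}

Suppose that the lemma fails. Choose a nonzero cocycle $f\in\Hom_G(V,\widetilde\cK[u])$ of degree $0$ and minimal weight $k\geq 2$. The derivatives $\partial f/\partial u_{i,n}$ are cocycles of weight $k-n-1$, so they vanish unless $n=k-1$. Thus
$$f=f_0+\sum_iv_iu_{i,k-1},$$
where $f_0$ does not involve the $u$'s and $v_i\in\overline X_0(V)=B^0(V)$. By the first paragraph, the $v_i$ are not all zero. Moreover $\sum v_i\omega_{i,k-1}=-Df_0$.

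Let $T$ be the even derivation with $Tx(z)=z^2x'(z)$ and $T\xi(z)=z^2\xi'(z)$. It commutes with $D$, acts on $\widetilde\cK$, kills the $v_i$, and sends $\omega_{i,n}$ to $(n+1)\omega_{i,n-1}$. Applying $T^{k-2}$, we find that
\begin{equation}\label{cob}
\textstyle\sum_iv_i\omega_{i,1}\ \text{ is a coboundary in }\Hom_G(V,\widetilde\cK).
\end{equation}
Hence $k=2$, and $H^0(\overline X_2)$ is a nonzero subspace of $\bigoplus_iB^0(V)u_{i,1}$. We obtain a contradiction according to the rank.

\smallskip
{\sl Rank $r\ge4$.} By \eqref{depth}, $\cE_2$ is acyclic, since it has no cohomology above degree $3$. So $H^0(\overline X_2)=H^0(\overline\cE_2)=0$.

\smallskip
{\sl Rank $r=3$.} The only cohomology of $\cE_2$ is $Q=H^3(\cE_2)$, and $H^0(\overline X_2)=\Tor_3(Q,\C)$. Let $\eta$ be the height of the highest weight of $V$. By \cite{K2}, $\eta$ is the largest $x$-degree in $B^0(V)$ and in $B^0(V^*)$. By \eqref{pair}, the $x$-degrees in $Y_3(V)$ are at least $N-\eta$.

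By \eqref{one} and \eqref{hom}, $d$ embeds $Q$ in a quotient of $Y_3(V)$. Since $d$ lowers the $x$-degree by one, the $x$-degrees in $Q$ are at least $N-\eta+1$. Those in $\Tor_3(Q,\C)$ are therefore at least $2N-\eta+4$. On the other hand, those in $B^0(V)u_{i,1}$ are at most $\eta+h-1$. So $2\eta\ge2N+5-h$, which means $\eta\ge7,9,9$ in types $A_3,B_3,C_3$ respectively. But the small weights in these types have height at most $6,6,7$.

\smallskip
{\sl Rank $r\le2$.} Restriction is onto $Y_r(V^*)$, by Broer's theorem, \eqref{one} and \eqref{top}. By \eqref{pair} there is $g\in\Hom_G(V^*,\Omega^r(\g))$ such that $\langle v_i,g\rangle$ restricts to $c_i\,dp_1\cdots dp_r$ modulo $\m$, with the $c_i\in\C$ not all zero. Since $g$ is a cocycle, \eqref{cob} implies that $\sum\langle v_i,g\rangle\omega_{i,1}$ is a coboundary in $\widetilde\cK^G$. By Theorems \ref{fgt} and \ref{ef}, the cohomology of $\widetilde\cK^G$ is the exterior algebra on the $\omega_{i,n}$. The class of our element in it is $\sum c_i\,\omega_{1,0}\cdots\omega_{r,0}\,\omega_{i,1}$, which is not zero.
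\end{proof}

It remains to bound the cohomology from above in weights greater than $r$. We write $V_\lambda$ for the irreducible module of highest weight $\lambda$.

\begin{lemma}\label{minus}
If $\g$ has a minuscule element and $V_\lambda$ is small and nontrivial, then $\lambda(\varpi)=1$ for some minuscule $\varpi$.
\end{lemma}

\begin{proof}
We use the list in Section \ref{two}. In types $A$ and $B$ some coordinate of $\lambda$ is $\pm1$, and we take the corresponding coweight $\pm\varepsilon_i$. In types $C$ and $D$ we take $\frac12(\pm1,\dots,\pm1)$ with suitable signs.

In types $E_6$ and $E_7$, one passes from a dominant minuscule element to its antidominant conjugate by successively subtracting simple coroots. Along the way the integer $\lambda(\varpi)$ goes from positive to negative. If all coefficients of $\lambda$ on the fundamental weights are at most $1$, it drops by at most $1$ at each step, so it takes the value $1$. In the remaining cases, $3\omega_1$ and $3\omega_6$ take the values $4,1,-2$ on a suitable minuscule orbit, and $2\omega_7$ takes the values $\pm3,\pm1$.
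\end{proof}

The next lemma is the cohomological form of the minuscule recurrence of \cite{S2}. Let $t(k)$ be the largest $j$ with $H^j(X_k(V_\lambda))\ne0$, or $-\infty$ if there is none.

\begin{lemma}\label{rec}
Let $\varpi$ be minuscule with $\lambda(\varpi)=1$. Assume that $X_k(V_\mu)$ is acyclic for all $k>r$ and all dominant $\mu<\lambda$. Then $t(k)=t(k-1)$ for $k\ge r+2$.
\end{lemma}

\begin{proof}
Let $\g=\uu^-\oplus\mf l\oplus\uu^+$ be the eigenspace decomposition for $\varpi$, and let $L$ be the Levi subgroup with Lie algebra $\mf l$. The subalgebras $\uu^\pm$ are abelian. Define complexes $\cR^\pm$ by the same formulas as $\cR$, but with
$$x(z)\in\mf l+\uu^\pm+z\g[[z]],\qquad \xi(z)\in\uu^\pm+z\g[[z]].$$

The substitution of $\operatorname{Ad}(z^\varpi)x(z)$ and $\operatorname{Ad}(z^\varpi)\xi(z)$ for $x(z)$ and $\xi(z)$ commutes with $D$ and fixes the $p_{i,n}$. It adds to $\sum_n\omega_{i,n}z^n=dp_i(x(z))(\xi'(z))$ the term
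$$z^{-1}dp_i(x(z))([\varpi,\xi(z)])=-z^{-1}D\bigl(dp_i(x(z))(\varpi)\bigr).$$
Write $dp_i(x(z))(\varpi)=\sum c_{i,n}z^n$. Sending $b_{i,n}$ to $b_{i,n}$ and $u_{i,n}$ to $u_{i,n}-c_{i,n+1}$, we extend the substitution to an $L$-equivariant isomorphism of complexes $\cR^-\to\cR^+$. It increases the weight of an eigenvector of $\varpi$ by its eigenvalue.

Let $U$ be the irreducible $L$-module with extremal weight $\lambda$, and set $Z_k^\pm=\Hom_L(U,\cR_k^\pm)$. Since $\varpi$ acts on $U$ by $1$, we get $Z^+_k\cong Z^-_{k-1}$. It is therefore enough to prove that, for $k>r$, the top cohomology of $Z_k^\pm$ is in degree $t(k)$.

Fix the sign and write $\uu=\uu^\pm$. Choose a positive system containing the roots of $\uu$. For the rest of the proof, highest weights refer to this system. The highest weight $\nu$ of $U$ lies in $W\lambda$.

The complex $\cR^\pm$ is the cochain complex of $\uu$ with coefficients in the quotient of $\cR$ defined by $x_0\in\mf l+\uu$. Resolve this quotient by the Koszul complex, which has $\bigwedge^a\uu\otimes\cR$ in degree $-a$, and filter by $a$. By complete reducibility, $\cR_k$ is quasi-isomorphic as a complex of $G$-modules to $\bigoplus_\mu V_\mu\otimes H(X_k(V_\mu))$. We obtain a spectral sequence converging to $H(Z_k^\pm)$, whose differentials decrease $a$. Its first page is the sum of the spaces
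\begin{equation}\label{ss}
\Hom_L\bigl(U\otimes\textstyle\bigwedge^a\uu^*,H^\ell(\uu,V_\mu)\bigr)\otimes H^j(X_k(V_\mu)),
\end{equation}
placed in total degree $j+\ell-a$.

By Kostant's theorem \cite{K1}, the highest weights of $H^\ell(\uu,V_\mu)$ are the $w(\mu+\rho)-\rho$, where $w$ has length $\ell$ and $w^{-1}$ keeps the positive roots of $\mf l$ positive. If the first factor in \eqref{ss} is nonzero, one of them equals $\nu-|S|$, where $|S|$ is the sum of a set $S$ of $a$ roots of $\uu$. Then
$$\mu+\rho=w^{-1}\nu+w^{-1}(\rho-|S|)\le\lambda+\rho,$$
because $\rho-|S|$ is a weight of $V_\rho$. Equality forces $\rho-|S|=w\rho$, so that $S$ is the set of positive roots made negative by $w^{-1}$, and $a=\ell$.

Equality does occur. Take $w$ of minimal length with $w\lambda=\nu$. Then $w^{-1}$ keeps the positive roots of $\mf l$ positive, and $w\rho-\rho$ is a highest weight of $\bigwedge^{\ell(w)}\uu^*=H^{\ell(w)}(\uu,\C)$. So $\nu+w\rho-\rho$ is a highest weight both of $U\otimes\bigwedge^{\ell(w)}\uu^*$ and of $H^{\ell(w)}(\uu,V_\lambda)$.

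Let $k>r$. The terms with $\mu<\lambda$ vanish by hypothesis. Hence the $a$-th column of the first page is a sum of $n_a$ unshifted copies of $H(X_k(V_\lambda))$, and not all the $n_a$ are zero. In particular there is nothing above degree $t(k)$. The column with the largest $a$ such that $n_a\neq0$ receives no differential, so its part of degree $t(k)$ survives.
\end{proof}

\begin{proof}[Proof of Proposition \ref{acyc}]
By \eqref{depth} and Lemma \ref{gain}, $H^j(\cE_k)=0$ for $j\le r$ and all $k$. So $\cE_k$ is acyclic for $k<r$, and then for $k=r$ by \eqref{top}.

Suppose that $\g$ has a minuscule element. We use a second induction, on the highest weight $\lambda$ of $V$; the case $\lambda=0$ is known. If $\mu<\lambda$ is dominant, then $V_\mu$ is small. Since $\cE_k=X_k$ for $k>r$, Lemmas \ref{minus} and \ref{rec} apply and give $t(k)=t(r+1)\le r+1$ for all $k>r$. Thus the cohomology of $\bigoplus_k\cE_k$ is concentrated in degree $r+1$ and in positive weights. The operators $d$ and $\kappa$ change the degree, so they act on it by zero. By \eqref{hom} it vanishes.
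\end{proof}

\section{Small modules with free covariants}\label{four}
\begin{theorem}\label{free}
Let $V$ be irreducible with $V_0\ne0$. Then $M(V)$ is free of rank $2\dim V_0$ over $\bigwedge(P_1,\dots,P_{r-1})$ if and only if $V$ is the trivial, the adjoint or the little adjoint module, or else $\g=sl(n,\C)$ and $V$ is $S^n(\C^n)$ or its dual.
\end{theorem}

The rank prescribed here is the one which forces $V$ to be small. We do not study freeness for modules that are not small.

Let $V$ be small, and let $\chi$ be the character of $W$ on $V_0$ divided by $\dim V_0$. Set
\begin{equation}\label{theta}
\Theta(V)=\sum_{s}(1-\chi(s))+2\sum_w\cot^2(\varphi_w/2)\,(1-\chi(w)).
\end{equation}
Here $s$ runs over the reflections, and $w$ over the elements of $W$ which rotate a plane by an angle $\varphi_w\neq0$ and fix its orthogonal complement.

\begin{lemma}\label{variance}
If $M(V)$ is free over $\bigwedge(P_1,\dots,P_{r-1})$, then $\Theta(V)\le(2h-1)^2/4$.
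\end{lemma}

\begin{proof}
For a nonzero polynomial $f$ with nonnegative coefficients, let $\var f$ be the second derivative of $\log f(e^y)$ at $y=0$. This is the variance of the distribution of degrees. It is nonnegative and additive on products, and $\var(1+q^n)=n^2/4$. Freeness therefore gives $\var P_\C-\var P_V\le(2m_r+1)^2/4=(2h-1)^2/4$.

In \eqref{molien} put $q=e^y$, and divide the term of $w$ by $\operatorname{tr}(w,V_0)(1-q)^{-r}$. In the quotient, an eigenvalue $1$ of $w$ contributes a factor $1$, an eigenvalue $-1$ a factor $y^2/2+O(y^3)$, and a pair $e^{\pm i\varphi}$ a factor $y^2\cot^2(\varphi/2)+O(y^3)$. Hence
$$P_V/P_\C=\dim V_0\,\bigl(1-\Theta(V)y^2/2+O(y^3)\bigr),$$
that is, $\var P_\C-\var P_V=\Theta(V)$.
\end{proof}

We collect some facts needed to evaluate $\Theta$. Each rotation in \eqref{theta} lies in a unique parabolic subgroup of rank $2$. One of type $A_2$ contributes $\frac43(1-\chi(w))$, with $w$ of order $3$. One of type $B_2$ contributes $4(1-\chi(w))$, with $w$ of order $4$. One of type $A_1\times A_1$ contributes nothing.

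As $V=V_\lambda$ is small, $V_0$ meets only trivial and adjoint modules of each root $sl_2$. The action of the Casimir element on $V_0$ then gives
\begin{equation}\label{cas}
(\lambda,\lambda+2\rho)=\sum_{\alpha>0}(\alpha,\alpha)(1-\chi(s_\alpha)).
\end{equation}

Among the small irreducible $sl_m$-modules, only $S^m(\C^m)$ and its dual contain the sign representation of $S_m$ in their zero weight space. Consider a parabolic subgroup $S_3$, with simple roots $\alpha,\alpha'$. Let $\beta\dim V_0$ and $\gamma\dim V_0$ be the multiplicities in $V_0$ of its reflection and sign representations. Then $\gamma\dim V_0$ is the sum of the multiplicities of the weights $2\alpha+\alpha'$ and $\alpha+2\alpha'$ in $V$. For a reflection $s$ and an element $w$ of order $3$ in $S_3$,
\begin{equation}\label{s3}
1-\chi(s)=2(\beta+\gamma),\qquad 1-\chi(w)=3\beta=\tfrac32(1-\chi(s))-3\gamma.
\end{equation}

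In two cases we use an explicit formula instead of Lemma \ref{variance}. By \cite[Proposition 3.3]{GNS}, the multiplicity of the $W(B_n)$-module labelled by the pair of partitions $(\mu,\nu)$ in $\Omega(\h)$, with $x,\xi$ in degrees $2,1$, is
\begin{equation}\label{gns}
\prod_{(i,j)\in\mu}\frac{q^{4i-4}+q^{4j-1}}{1-q^{4h(i,j)}}\prod_{(i,j)\in\nu}\frac{q^{4i-2}+q^{4j-3}}{1-q^{4h(i,j)}},
\end{equation}
where $h(i,j)$ is the hook length. For the restriction of this module to $W(D_n)$, one adds the expressions for $(\mu,\nu)$ and $(\nu,\mu)$.

\begin{proof}[Proof of Theorem \ref{free}]
The listed modules have the stated property by \cite{DPP,DMPP}, the trivial module being obvious. Conversely, suppose that $V=V_\lambda$ has it. Then $V$ is small by \eqref{dim}, and $P_V$ is divisible by $\prod_{i<r}(1+q^{2m_i+1})$. Type $A$ is settled in \cite[Proposition 4.1]{DMPP}, and in type $G_2$ there are no other small modules. We exclude the remaining small weights type by type.

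\smallskip
{\sl Type $B_n$.} We have $V\cong\bigwedge^{2j}\C^{2n+1}$ with $2\le j\le n-1$, since $j=0,1,n$ give the listed modules. The zero weight space is labelled by $((n-j),(j))$. By \eqref{gns},
$$P_V=q^{2j-1}(1+q)\binom nj_{q^4}\prod_{a=1}^{n-j}(1+q^{4a-1})\prod_{a=1}^{j-1}(1+q^{4a-1}).$$
This does not vanish when $-q$ is a primitive root of unity of order $4n-5$. So it is not divisible by $1+q^{2m_{n-1}+1}=1+q^{4n-5}$.

\smallskip
{\sl Type $C_n$, $n\geq3$.} Let $X$ and $Y$ be the sums of $1-\chi(s_\alpha)$ over the short and the long positive roots respectively. With $(\varepsilon_i,\varepsilon_i)=1$, formula \eqref{cas} reads $(\lambda,\lambda+2\rho)=2X+4Y$. There are $4\binom n3$ parabolic subgroups of type $A_2$ and $\binom n2$ of type $C_2$. On the zero weight space of each of the three small irreducible $C_2$-modules, a rotation of order $4$ has the same trace as a short reflection. With \eqref{s3} this gives
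$$\Theta=Y+\tfrac{4n+1}3X-16\tbinom n3\gamma .$$
We must show that $\Theta>(4n-1)^2/4$.

If $\lambda=(1^{2k},0,\dots)$ with $k\ge2$, then $Y=\gamma=0$ and $X=2k(n-k+1)\ge4(n-1)$. The inequality follows.

Let $\lambda=(2,1^{2k},0,\dots)$ with $k\ge1$, and put $K=k(n-k)\ge n-1$. Then $X=2n+2+2K-2Y$. The weight spaces with first coordinate $2$ form the irreducible $C_{n-1}$-module of highest weight $(1^{2k},0,\dots)$. Let $n_0$ and $n_1$ be the multiplicities of $0$ and of a short root in it. Then $Y=2nn_0/\dim V_0$ and $\gamma=2n_1/\dim V_0$. Formula \eqref{cas} for this module gives $(n-1)(n-2)n_1=Kn_0$. Hence
$$\Theta=Y+\tfrac{4n+1}3(2n+2+2K-2Y)-\tfrac83KY,$$
which is a decreasing function of $Y$.

Two distinct long reflections cannot both act by $-1$ on a nonzero vector of $V_0$, since otherwise $2\varepsilon_1+2\varepsilon_2$ would be a weight. So $Y\le2$, and $\Theta\ge(16n^2-28n+18)/3$. This suffices for $n\ge5$. For $n=3,4$ we have $k=1$ and $(\dim V_0,n_0)=(4,1),(11,2)$. Then $\Theta=65/2$ and $64$, which exceed $121/4$ and $225/4$ respectively.

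\smallskip
{\sl Type $F_4$.} Here $\lambda=\omega_3$ and $\bigwedge^2V_{\omega_4}=\g\oplus V$, from which one computes the character of $V_0$. We have $\dim V_0=9$. The long and short reflections have traces $5$ and $-1$, the long and short rotations of order $3$ have traces $3$ and $0$, and the rotations of order $4$ have trace $-1$. There are $12$ reflections of each length, $16$ parabolic subgroups $A_2$ of each length, and $18$ of type $B_2$. Thus
$$\Theta=12\cdot\tfrac{14}9+\tfrac43\cdot16\cdot\tfrac53+4\cdot18\cdot\tfrac{10}9=\tfrac{1208}9>\tfrac{23^2}4 .$$

\smallskip
{\sl Types $D_n$, $n\ge4$, and $E$.} Normalize the roots to have square length $2$, and put $C=(\lambda,\lambda+2\rho)/2=N(1-\chi(s))$. There are $N(h-2)/3$ parabolic subgroups of type $A_2$, all conjugate. By \eqref{s3},
\begin{equation}\label{ade}
\Theta=C+\tfrac43(h-2)N\beta=\tfrac13(2h-1)C-\tfrac43(h-2)N\gamma.
\end{equation}
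The weights to be excluded fall into four groups.

(a) $\lambda=(1^{2k},0,\dots)$ with $k\ge2$ in $D_n$, $n\ge5$; $\omega_1+\omega_6$ in $E_6$; $\omega_6$ and $2\omega_7$ in $E_7$; $\omega_1$ in $E_8$. Here $2\alpha+\alpha'$ is not a weight, so $\gamma=0$. The values of $C$ are $2k(n-k)$, $18$, $28$, $30$, $48$, and each is at least $3h/2$. Hence $\Theta\ge h(2h-1)/2>(2h-1)^2/4$.

(b) $\lambda=(2,1,1,0,\dots)$ in $D_n$, and $\omega_4,\omega_3,\omega_7$ in $E_6,E_7,E_8$ respectively. Here $\bigwedge^2\g=\g\oplus V$ and $C=2h$. The weights $2\alpha+\alpha'$ and $\alpha+2\alpha'$ are extremal, and $\dim V_0=N+\binom r2-r\ge N$. So $N\gamma\le2$, and $\Theta\ge(4h^2-10h+16)/3>(2h-1)^2/4$.

(c) $\lambda=(2,1^{2k},0,\dots)$ with $k\ge2$ in $D_n$; $\omega_1+\omega_3$, $3\omega_1$ and their duals in $E_6$; $\omega_2+\omega_7$ in $E_7$; $\omega_2$ in $E_8$. The values of $C$ are $2n+2k(n-k-1)$, $27$, $30$, $42$, $72$, and each is at least $9h/4$. The rank is at least $5$, so $W$ has a chain of parabolic subgroups $S_3\subset S_4\subset S_5$, where $S_4$ is also contained in a parabolic subgroup of type $D_4$.

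The sign representation of $S_4$ does not occur in $V_0$. Otherwise $V$ would have a weight $(3,1,1,\pm1)$ for this $D_4$, and that weight dominates twice the highest root of $D_4$. So the constituents of $V_0$ under $S_5$ have at most three rows. Under $S_3$, the partitions $(3,1,1)$ and $(2,2,1)$ contain the reflection representation twice and the sign once, and the others do not contain the sign. Hence $\beta\ge2\gamma$, which means $3N\beta\ge C$. By \eqref{ade}, $\Theta\ge(4h+1)C/9\ge h(4h+1)/4>(2h-1)^2/4$.

(d) $\lambda=(2,0,\dots,0)$ in $D_n$, and its images under triality in $D_4$. The zero weight space is labelled by $((n-1,1),\emptyset)$. By \eqref{gns},
$$P_V=q^3(1+q)(1+q^{2n-5})\,\frac{1-q^{4n-4}}{1-q^4}\prod_{a=1}^{n-2}(1+q^{4a-1}).$$
It should be divisible by $(1+q^{2n-1})\prod_{a=1}^{n-2}(1+q^{4a-1})$. But $(1+q)(1+q^{2n-5})(1-q^{4n-4})$ does not vanish when $-q$ is a primitive root of unity of order $2n-1$.
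\end{proof}

\end{document}
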